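\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Dy}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\hV}{\widehat V}
\newcommand{\hD}{\widehat D}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}

\title{Self-normalized sequential inference for degenerate U-statistics: exact level and minimax width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For degenerate degree-two kernels with four moments, Li, Cai and Hu obtained spectrum-free asymptotic confidence sequences of radius $\sqrt{\log n\,\log\log\log n}/n$. We show that the logarithmic inflation in their radius can be removed. Normalizing the ordinary U-statistic by the quadratic variation of its own path gives a spectrum-free sequence whose expected radius is at most $(2\tau+o(1))\sqrt{\log\log n}/n$, where $\tau^2$ is the variance of the kernel. This order is also below the $\log\log n/n$ attained by spectral calibration. Under a second moment alone, the probability of ever missing the target converges to the nominal level, with an explicit error bound that does not involve the spectrum. A minimax lower bound shows that the rate is optimal and determines the best constant. The coverage and expected-radius bounds hold for every degree and every order of degeneracy, which includes empirically centered HSIC, and yield dimension-free confidence balls for Hilbert-valued kernels.
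\end{abstract}

\section{Introduction}\label{sec:intro}

The U-statistics behind the maximum mean discrepancy (MMD) \citep{Gretton2012} and the Hilbert--Schmidt independence criterion (HSIC) \citep{Gretton2005} are degenerate under their null hypotheses. They fluctuate on the scale $1/n$, and their limits are weighted sums of centered chi-squared variables whose weights are unknown eigenvalues \citep{Serfling1980}. An analyst who inspects such a statistic after every observation needs an error guarantee that holds at all times simultaneously \citep{Howard2021}. Betting gives finite-sample guarantees for particular testing problems \citep{Shekhar2024}. For general kernels, the natural setting is the asymptotic one of \citet{WaudbySmith2024}, in which monitoring begins after $m$ observations and $m\to\infty$.

Three recent papers treat degenerate kernels in this setting. The SAGE boundaries of \citet{Cai2026} use estimated eigenvalues and have order $\log\log n/n$. The Boot-AVT test of \citet{Liu2026} uses a multiplier bootstrap, has asymptotically exact size, and has a boundary of order $\log n/n$. Both require summable eigenvalues and more than a second moment. \citet{Li2026} dispense with the spectrum altogether. They adopt the row-normalized statistic of \citet{Chatterjee2026}, whose quadratic variation is asymptotically deterministic, and couple it with a Brownian motion under a fourth moment. Their main coverage theorem (Theorem~3 there) gives intervals of radius $\sqrt{\log n\,\log\log\log n}/n$. The factor $\sqrt{\log n}$ comes from the row normalization.

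We show that spectrum-free calibration does not need a deterministic clock. The leading term of an ordinary degenerate U-statistic is already a martingale after rescaling. Its quadratic variation stays random in the limit, but it can be read off the path of the statistic. Running a mixture boundary on this random clock gives asymptotically exact coverage under a second moment (Theorem~\ref{thm:coverage}). The expected radius has order $\sqrt{\log\log n}/n$, and the radius is almost surely $O(\log\log n/n)$ (Theorem~\ref{thm:width}). No uniformly valid procedure improves the first of these rates (Theorem~\ref{thm:minimax}). Table~\ref{tab:compare} compares the four methods.

\begin{table}[ht]
\centering\footnotesize
\caption{Guarantees under first-order degeneracy. The last column gives the order of the radius or rejection boundary for fixed $m$.}
\label{tab:compare}
\setlength{\tabcolsep}{4pt}
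\begin{tabular}{lccccc}
\toprule
 & Integrability & Eigenvalues & Degree & Limiting error & Radius\\
\midrule
\citet{Cai2026} & $h^2\log^2|h|$ & summable & 2 & $\le\alpha$ & $\log\log n/n$\\
\citet{Liu2026} & $|h|^p$, $p>2$ & summable & any & $=\alpha$ & $\log n/n$\\
\citet{Li2026} & $h^4$ & no condition & 2 & $\le\alpha$ & $\sqrt{\log n\log\log\log n}/n$\\
This paper & $h^2$ & no condition & any & $=\alpha$ & $\sqrt{\log\log n}/n$ in mean\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are classical. The boundaries are those of \citet{Robbins1970}, and their use with self-normalized processes follows \citet{delaPena2004}. Studentization by squared row averages appears in the fixed-sample tests of \citet{Chatterjee2026} and \citet{Laumann2026}; see \citet{Ge2025} for self-normalized moderate deviations of degenerate U-statistics. Asymptotic confidence sequences for martingales were developed by \citet{WaudbySmith2024} and \citet{Bibaut2022} through Strassen's invariance principle, under Lindeberg-type conditions that go beyond a second moment. Our proof uses no coupling. It bounds the drift of the mixture process directly. The main difficulty is that a large increment may coincide with an unusually large statistic or an unusually small clock. We control this with a lower-tail bound for the clock that is uniform in the spectrum, together with a decorrelation inequality. The minimax bound reduces the problem to one about coin tosses, where we use a change of measure in the tradition of \citet{Farrell1964}; see also \citet{Duchi2024}.

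Section~\ref{sec:method} defines the procedure and Section~\ref{sec:main} states its properties. Section~\ref{sec:hilbert} treats Hilbert-valued kernels, Section~\ref{sec:online} discusses computation, and Section~\ref{sec:conclusion} records the limits of the results. The appendix contains the proofs.

\section{Methodology}\label{sec:method}

Consider independent observations $X_1,X_2,\ldots$ with common law $P$, and a symmetric integrable real kernel $h$ of degree $q\ge1$. The target is $\theta=\E h(X_1,\ldots,X_q)$. For $n\ge q$, let $U_n=U_n(h)$ be the average of $h$ over all $q$-element subsets of the first $n$ observations. The Hoeffding decomposition reads
\[
 U_n-\theta=\sum_{j=1}^q\binom qjU_n(h_j),
\]
where $h_j$ has degree $j$ and is \emph{canonical}: it integrates to zero in each argument \citep{Serfling1980}. We assume that $h_1=\cdots=h_{r-1}=0$ almost surely, for a known $r\in\{1,\ldots,q\}$. The case $r=1$ imposes nothing, and \citet{Li2026} study $q=r=2$.

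Put $b_n=\binom nr$ and fix any $\rho>0$. For $n>m\ge q$, define
\[
 U_{m,n}=\frac{b_nU_n-b_mU_m}{b_n-b_m},\qquad
 \hV_n=\rho+\sum_{i=q+1}^nb_i^2(U_i-U_{i-1})^2 ,
\]
and define $\hV_m$ by the same formula. The leading term of $b_n(U_n-\theta)$ is a martingale, and $\hV_n$ estimates its quadratic variation. Subtracting $b_mU_m$ restarts the martingale at zero, which removes the spectrum-dependent law of its value at time $m$. When $q=r=2$, the center $U_{m,n}$ is the average of $h$ over all pairs that do not lie entirely among the first $m$ observations.

\medskip\noindent\textbf{Maximum mean discrepancy.}
Let $X_i=(Y_i,Z_i)$, let $k$ be a positive definite kernel, and take $h(x,x')=k(y,y')+k(z,z')-k(y,z')-k(y',z)$. If $Y_i$ and $Z_i$ have the same law, then $\theta=0$ and we may take $q=r=2$.

\medskip\noindent\textbf{Empirically centered HSIC.}
For bounded positive definite kernels $k$ and $l$, let $h$ be the symmetrization of $k(y_1,y_2)\{l(z_1,z_2)+l(z_3,z_4)-2l(z_1,z_3)\}$. Then $U_n$ is the usual unbiased estimator of HSIC, which requires no knowledge of the marginals. Under independence, $\theta=0$, $q=4$ and $r=2$ \citep[Example~3]{Liu2026}.

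\begin{definition}[Mixture boundary]
For a probability measure $F$ on $[1,\infty)$, let $\pi=\int N(0,1/a)\,F(da)$ and
\begin{equation}\label{eq:Psi}
 \Psi(s,t)=\int e^{\lambda s-\lambda^2t/2}\,\pi(d\lambda)
 =\int\sqrt{\frac a{a+t}}\exp\left\{\frac{s^2}{2(a+t)}\right\}F(da),\qquad t\ge0.
\end{equation}
For $\alpha\in(0,1)$, the boundary $u_\alpha(t)$ is the positive solution $s$ of $\Psi(s,t)=1/\alpha$.
\end{definition}

The self-normalized confidence sequence is
\begin{equation}\label{eq:CS}
 C^{\rm SN}_{m,n}(\alpha)=[\,U_{m,n}\pm w_{m,n}\,],\qquad
 w_{m,n}=\frac{\hV_m^{1/2}}{b_n-b_m}\,u_\alpha\left(\frac{\hV_n}{\hV_m}-1\right),\qquad n>m.
\end{equation}
Two choices of $F$ are of particular interest.

\medskip\noindent\textbf{Gaussian-mixture boundary.}
The point mass at $1$ gives the closed form
\[
 w_{m,n}=(b_n-b_m)^{-1}\bigl[\hV_n\log\{\hV_n/(\alpha^2\hV_m)\}\bigr]^{1/2}.
\]

\noindent\textbf{Iterated-logarithm (LIL) boundary.}
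Here $F$ puts mass $p_j=1/\log(j+e)-1/\log(j+1+e)$ at $e^j$, for $j=0,1,\ldots$.

\section{Main Results}\label{sec:main}

Besides the degeneracy condition of Section~\ref{sec:method}, we need one assumption.
\begin{itemize}
\item[(A1)] $\sigma^2:=\E|h(X_1,\ldots,X_q)-\theta|^2<\infty$ and $\tau^2:=\binom qr^2\E|h_r(X_1,\ldots,X_r)|^2>0$.
\end{itemize}
Thus $\operatorname{Var}(U_n)\sim\tau^2/b_n$, and $\tau=\sigma$ when $q=r$. The coverage error is measured by
\[
 \Delta_m=\E\left[\xi^2\min\left\{1,(\xi^2/m)^{1/4}\right\}\right],\qquad
 \xi=|h(X_1,\ldots,X_q)-\theta|/\tau .
\]
Under (A1), $\Delta_m\to0$ by dominated convergence. Moreover, $\Delta_m\le m^{-\delta/2}\E\xi^{2+\delta}$ for $0<\delta\le1/2$.

\begin{theorem}\label{thm:coverage}
There is a constant $K_q$, depending only on $q$, such that under (A1), for every $F$, $\rho>0$, $\alpha\in(0,1)$ and $m\ge q$,
\[
 \alpha-K_q\Delta_m^{1/3}\le
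 \Pp\left\{\exists n>m:\theta\notin C^{\rm SN}_{m,n}(\alpha)\right\}
 \le\alpha+K_q\Delta_m .
\]
In particular, the time-uniform coverage probability tends to $1-\alpha$ as $m\to\infty$.
\end{theorem}

The bound is nonasymptotic, so the kernel, the law and the sample space may all change with $m$. For example, the error probability is at most $\alpha+O(m^{-1/4})$ uniformly over any class on which $\E\xi^{5/2}$ is bounded. The next theorem bounds the radius. When $r=2$, let $\mathcal K$ be the integral operator on $L^2(P)$ with kernel $\binom q2h_2$, and note that $\|\mathcal K\|_{\op}\le\tau$.

\begin{theorem}\label{thm:width}
Assume (A1), fix $\alpha$ and $\rho$, and use the LIL boundary.
\begin{enumerate}[label=(\alph*)]
\item For fixed $m$, as $n\to\infty$,
\[
 \E w_{m,n}\le\{\tau+o(1)\}\sqrt{2\log\log n/b_n}.
\]
The term $o(1)$ is uniform over kernels and laws with bounded $\sigma$.
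\item If $m\to\infty$ and $n=n(m)\ge2m$, then $w_{m,n}=O_P\bigl(n^{-r/2}\sqrt{\log\log(en/m)}\bigr)$.
\item If $r=2$, then for fixed $m$, almost surely,
\[
 \limsup_{n\to\infty}\frac{n\,w_{m,n}}{\log\log n}\le2\sqrt2\,\|\mathcal K\|_{\op}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $q=r=2$. By (c), the ratio of $w_{m,n}$ to either radius of \citet{Li2026} tends to zero almost surely. The intervals \eqref{eq:CS} are wide just after time $m$, so an analyst whose first look is at time $m$ should use $C^{\rm SN}_{\lfloor m/2\rfloor,n}$, $n\ge m$. The limiting coverage is then at least $1-\alpha$. By (b), the first radius is $O_P(1/m)$, compared with the order $\sqrt{\log m}/m$ under row normalization.
\end{remark}

\begin{remark}
For $q=r=2$, the law of the iterated logarithm gives $\limsup_n n|U_n-\theta|/\log\log n=2\|\mathcal K\|_{\op}$ almost surely \citep{Arcones1995}. Hence (c) is within a factor $\sqrt2$ of what any covering sequence with this center must have, and a deterministic radius cannot be $o(\log\log n/n)$. Part (a) is compatible with this because our radius is random and widens during the rare large excursions of $U_n$.
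\end{remark}

We now show that (a) is optimal among all procedures, including those that use the raw observations. Call a sequence $\mathcal I=(\mathcal I_n)$ of possibly randomized intervals, with $\mathcal I_n$ based on $X_1,\ldots,X_n$, \emph{valid on $\mathcal P$} if $\Pp\{\theta\in\mathcal I_n\text{ for all }n\}\ge1-\alpha$ for every $P\in\mathcal P$. This allows a delayed start, since the first intervals may be trivial.

\begin{theorem}\label{thm:minimax}
Let $h(x,y)=\operatorname{sgn}\langle x,y\rangle$ on $\ell^2$, and let $\mathcal P$ consist of all laws under which $h_1=0$ and $\tau^2\ge1/2$. For every $\alpha\in(0,1)$,
\[
 \inf_{\mathcal I\text{ valid on }\mathcal P}\ \limsup_{n\to\infty}\ \sup_{P\in\mathcal P}\
 \frac{n\,\E_P\operatorname{rad}(\mathcal I_n)}{\sqrt{\log\log n}}=2(1-\alpha).
\]
\end{theorem}

Since $\tau\le1$ on $\mathcal P$, Theorem~\ref{thm:width}(a) gives the constant $2$ for \eqref{eq:CS}. The remaining factor $1-\alpha$ is attained by an artificial device, namely reporting a single point with probability close to $\alpha$.

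For one-sided alternatives, let $\Psi^+(s,t)=2\int_0^\infty e^{\lambda s-\lambda^2t/2}\pi(d\lambda)$. Reject $H_0:\theta=\theta_0$ at the first $n>m$ with
\[
 \Psi^+\left(\frac{(b_n-b_m)(U_{m,n}-\theta_0)}{\hV_m^{1/2}},\ \frac{\hV_n}{\hV_m}-1\right)>\frac1\alpha .
\]

\begin{corollary}\label{cor:test}
Under a null law satisfying the degeneracy condition and (A1), the probability of ever rejecting lies between $\alpha-K_q\Delta_m^{1/3}$ and $\alpha+K_q\Delta_m$. Under any law with $\sigma<\infty$ and $\theta>\theta_0$, degenerate or not, the test rejects with probability one.
\end{corollary}

\section{Extension to Hilbert-valued kernels}\label{sec:hilbert}

Let $h$ take values in a real separable Hilbert space $\Hh$ with norm $|\cdot|$. Define $\hV_n$, (A1) and $\Delta_m$ using this norm, and let $C^{\rm SN}_{m,n}(\alpha)$ be the closed ball with center $U_{m,n}$ and radius $w_{m,n}$. The boundary $u_\alpha$ is unchanged.

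\begin{theorem}\label{thm:hilbert}
Under the degeneracy condition and (A1),
\[
 \Pp\left\{\exists n>m:\theta\notin C^{\rm SN}_{m,n}(\alpha)\right\}\le\alpha+K_q\Delta_m,
\]
where $K_q$ does not depend on $\Hh$. Parts (a) and (b) of Theorem~\ref{thm:width} also hold.
\end{theorem}

The ellipsoids of \citet[Theorem~4]{Li2026} require a fixed dimension, a nonsingular covariance and four moments, and each of their axes has order at least $\sqrt{\log n}/n$. The balls above need none of these conditions and shrink faster. They do not adapt to the shape of the covariance, however, and their coverage may exceed $1-\alpha$.

\section{Online implementation and computational cost}\label{sec:online}

The procedure depends on the data only through the path $(U_n)$. For $q=r=2$, one computes $\hD_n=\sum_{j<n}\{h(X_n,X_j)-U_{n-1}\}$ and sets
\[
 U_n=U_{n-1}+\hD_n/b_n,\qquad \hV_n=\hV_{n-1}+|\hD_n|^2 .
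\]
An update takes $n-1$ kernel evaluations, as in \citet{Li2026}, and one evaluation of a boundary that does not depend on the data. Theorem~\ref{thm:coverage} holds for every $F$, so truncating and renormalizing the LIL mixture preserves the coverage guarantee.

\section{Concluding remarks}\label{sec:conclusion}

Self-normalization gives spectrum-free calibration, asymptotically exact level and the minimax expected radius under a second moment. It also accommodates empirical centering and growing dimension, the two extensions raised by \citet{Li2026}, the latter with balls in place of ellipsoids.

As in the earlier work on degenerate kernels, coverage is guaranteed only for laws with the stated order of degeneracy. The lower bound is a worst-case statement for $q=r=2$, and particular kernels may permit shorter intervals. We have not optimized $K_q$ or the exponents in Theorem~\ref{thm:coverage}, and we report no simulations.

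\appendix
\section{Proofs of coverage results}

We treat real and Hilbert-valued kernels together. In this appendix $C,c>0$ depend only on $q$. Rescaling $h$ and $\rho$, we assume $\tau=1$. Write $\mathcal F_n$ for the $\sigma$-field generated by $X_1,\ldots,X_n$, and put $X_I=(X_i)_{i\in I}$, $[r]=\{1,\ldots,r\}$ and $\Dy=\{1,2,4,\ldots\}$. For a canonical, not necessarily symmetric, kernel $k$ of degree $r$, define the martingale and its differences
\[
 M_n[k]=\sum_{i_1<\cdots<i_r\le n}k(X_{i_1},\ldots,X_{i_r}),\qquad D_n[k]=M_n[k]-M_{n-1}[k].
\]
Let $f=\binom qrh_r$, $M_n=M_n[f]$, $D_n=D_n[f]$ and $V_n=\sum_{i\le n}|D_i|^2$. Then $\E|f|^2=1$ and $\E|M_n|^2=\E V_n=b_n$.

For $x\ge0$, put $\varphi(x)=\min(x,x^3)$ and $\psi(x)=x\min\{1,(x/m)^{1/4}\}$. The function $\int_0^x\psi(y)y^{-1}dy$ is convex and increasing, and lies between $\frac45\psi(x)$ and $\psi(x)$. Also $\psi(ax)\le a^{5/4}\psi(x)$ for $a\ge1$. Suppose that $k$ is a linear combination of conditional expectations of copies of $h-\theta$, with coefficients of total absolute value at most $C$. Jensen's inequality gives, for every $\sigma$-field $\mathcal G$,
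\begin{equation}\label{eq:jensen}
 \E\,\psi\bigl(\E(|k|^2\mid\mathcal G)\bigr)\le C\Delta_m .
\end{equation}
This applies to $k=f$. Similarly $\psi(\sigma^2)\le\frac54\Delta_m$, while $\sigma^2\ge\binom qr\E|h_r|^2=\binom qr^{-1}$. Hence, for a sufficiently small $c_0=c_0(q)$,
\begin{equation}\label{eq:small}
 \Delta_m\le c_0\quad\Longrightarrow\quad(1+\sigma^2)m^{-1/4}\le C\Delta_m .
\end{equation}

\subsection{Decorrelation}

Call a nonnegative function $\kappa$ of finitely many observations \emph{tame} if, for every $p\ge1$ and every finite $I$, the conditional moment $\E(\kappa^p\mid X_I)$ is almost surely bounded by a constant depending only on $p$, $|I|$ and $q$. The term always refers to a family of variables, with bounds uniform in all other parameters. Sums and products of boundedly many tame variables are tame.

A function has \emph{degree at most $d$} if it is a finite sum of square-integrable functions of at most $d$ observations each. The next lemma is closely related to global hypercontractivity \citep{Keevash2024}; we prove the form that we need.

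\begin{lemma}\label{lem:decor}
Let $G$ be $\Hh$-valued with degree at most $d$.
\begin{enumerate}[label=(\alph*)]
\item If $\kappa\ge0$ and $\E(\kappa^2\mid X_I)\le\eta^2$ whenever $|I|\le d$, then $\E(\kappa|G|^2)\le4^d\eta\,\E|G|^2$.
\item Suppose that $G$ is bounded and $\E(|G|^2\mid X_I)\le K(1+|I|)^K$ for every $I$, where $d$ and $K$ depend only on $q$. Then $|G|$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By summing over coordinates, we may take $G$ real. Let $G=\sum_{|A|\le d}G_A$ be its Hoeffding decomposition, and write $G^2=\sum_IH_I$ with $H_I=\sum_{A\cap B=I}G_AG_B$. Given $X_I$, the two factors of each product are independent, and the product integrates to zero in each variable indexed by $A\triangle B$. Products with different symmetric differences are therefore conditionally orthogonal. At most $4^d$ pairs share a given symmetric difference, so
\[
 \E(H_I^2\mid X_I)\le4^d\Bigl\{\sum_{A\supseteq I}\E(G_A^2\mid X_I)\Bigr\}^2 .
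\]
The conditional Cauchy--Schwarz inequality gives $\E(\kappa|H_I|)\le2^d\eta\sum_{A\supseteq I}\E G_A^2$. Summing over $I$ proves (a), since each $A$ has at most $2^d$ subsets.

(b) Let $a_j=\sup_{|I|\le j}\|\E(|G|^4\mid X_I)\|_\infty$. Apply (a) with $X_I$ frozen and $\kappa=|G|^2$ to obtain $a_j\le4^dK(1+j)^Ka_{j+d}^{1/2}$. Since $\sup_ja_j\le\|G\|_\infty^4<\infty$, iteration yields
\[
 a_j\le\prod_{l\ge0}\bigl\{4^dK(1+j)^K(1+ld)^K\bigr\}^{2^{-l}}\le C(1+j)^{2K}.
\]
Thus $|G|^2$, which is bounded and has degree at most $2d$, satisfies the hypothesis of (b) with a new $K$. Repeating the argument bounds every conditional moment.
\end{proof}

\subsection{Truncation}

\begin{lemma}\label{lem:trunc}
There are numbers $\delta_n\ge0$, $n\in\Dy$, satisfying $\sum_{n\in\Dy,\,n\ge m}\delta_n\le C\Delta_m$ for all $m\ge1$, such that the following hold for $n\in\Dy$.
\begin{enumerate}[label=(\alph*)]
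\item For $i\le n$ there is an $\mathcal F_i$-measurable decomposition $M_i=M'_{i,n}+M''_{i,n}$ in which $n^{-r/2}|M'_{i,n}|$ is tame and $\Pp(\max_{i\le n}|M''_{i,n}|>n^{r/2})\le C\delta_n$.
\item If $\kappa_1,\ldots,\kappa_n$ are tame, then $\sum_{i\le n}\E\{\kappa_i\,\varphi(n^{-r/2}|D_i|)\}\le C\delta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard kernels as functions of $X_1,\ldots,X_r$. Let $\E_j$ integrate out the $j$th argument, and let $\Pi=\prod_{j\le r}(\mathrm{Id}-\E_j)$ be the orthogonal projection onto canonical kernels. For nonempty $A\subseteq[r]$, put
\[
 g_A=\E(|f|^2\mid X_A),\qquad \gamma_{A,n}=\E\bigl[g_A^{1/2}\one\{g_A>n^{|A|}\}\bigr].
\]
Let $\mathcal A$ be the family of all nonempty subsets of $[r]$ in part (a), and the family of subsets containing $r$ in part (b). Set $N=\max_{A\in\mathcal A}g_A^{1/|A|}$. With the choice for part (b), let $S_1=\{N\le1\}$ and $S_t=\{t/2<N\le t\}$ for the other $t\in\Dy$, and put $e_t=\E(|f|^2\one_{S_t})$. Define
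\[
 \delta_n=\sum_{t\in\Dy,\,t\le n}(t/n)^{1/4}e_t+\sum_{\emptyset\ne A\subseteq[r]}n^{|A|/2}\gamma_{A,n}.
\]
On $S_t$ with $t\ge2$ we have $t\le2\max_Ag_A$. Summing geometric series and using \eqref{eq:jensen},
\begin{align*}
 \sum_{n\in\Dy,\,n\ge m}\delta_n
 &\le C\sum_te_t\min\{1,(t/m)^{1/4}\}+C\sum_A\E[g_A\one\{g_A>m\}]\\
 &\le C\psi(1)+C\sum_A\E\psi(g_A)\le C\Delta_m .
\end{align*}

\emph{Small values.} Let $k=f\one_S$, where $S\subseteq\{N\le t\}$ and $1\le t\le n$. Then $k$ is bounded, and $\E(|k|^2\mid X_A)\le t^{|A|}$ for $A\in\mathcal A\cup\{\emptyset\}$. Each $\E_j$ preserves this bound by Jensen's inequality, so $\E(|\Pi k|^2\mid X_A)\le4^rt^{|A|}$.

Fix $I$ and $i\le n$. Group the tuples in $M_i[\Pi k]$ according to the set $A$ of positions whose indices lie in $I$ and the values of those indices. There are at most $(1+|I|)^r$ groups. Each has at most $n^{r-|A|}$ terms, and these are orthogonal given $X_I$. For $D_i[\Pi k]$ we first add $i$ to $I$, so that only sets $A$ containing $r$ occur. This gives
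\begin{align*}
 \E(|M_i[\Pi k]|^2\mid X_I)&\le4^r(1+|I|)^{2r}n^r&&\text{in part (a)},\\
 \E(|D_i[\Pi k]|^2\mid X_I)&\le4^r(2+|I|)^{2r}n^{r-1}t&&\text{in part (b)}.
\end{align*}
By Lemma~\ref{lem:decor}(b), the variables $n^{-r/2}|M_i[\Pi k]|$ and $(n^{r-1}t)^{-1/2}|D_i[\Pi k]|$ are tame in the respective cases.

\emph{Large values.} Write $f\one\{N>n\}=\sum_{A\in\mathcal A}k_A$ with $|k_A|\le|f|\one\{g_A>n^{|A|}\}$, and put $f''=\sum_A\Pi k_A$. Each $\E_j$ is a contraction for the norm $\|k\|_A=\E[\{\E(|k|^2\mid X_A)\}^{1/2}]$. This follows from Jensen's inequality if $j\notin A$ and from Minkowski's inequality if $j\in A$. Hence $\|\Pi k_A\|_A\le2^r\gamma_{A,n}$.

Group the tuples in $M_n[\Pi k_A]$ according to their indices in the positions $A$. Let $\Sigma$ be the sum over one group, and condition on the $|A|$ observations that define the group. Orthogonality and the Cauchy--Schwarz inequality give $\E(\kappa|\Sigma|)\le Cn^{(r-|A|)/2}\gamma_{A,n}$ for tame $\kappa$. There are at most $n^{|A|}$ groups, and if $r\in A$ each group belongs to a single $D_i[\Pi k_A]$. Therefore, in parts (a) and (b) respectively,
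\begin{equation}\label{eq:large}
 \E|M_n[f'']|\le Cn^{r/2}\delta_n,\qquad
 \sum_{i\le n}\E(\kappa_i|D_i[f'']|)\le Cn^{r/2}\delta_n .
\end{equation}

Let $f'=f-f''=\Pi(f\one\{N\le n\})$. Part (a) follows from Doob's maximal inequality, with $M'_{i,n}=M_i[f']$ and $M''_{i,n}=M_i[f'']$.

For part (b), write $f'=\sum_{t\le n}f_t$, where $f_t=\Pi(f\one_{S_t})$ and $t\in\Dy$. We have $\E|D_i[f_t]|^2\le n^{r-1}e_t$. Lemma~\ref{lem:decor}(a), with weight $\kappa_i|D_i[f_t]|$, gives
\[
 \E(\kappa_i|D_i[f_t]|^3)\le C(n^{r-1}t)^{1/2}\,n^{r-1}e_t .
\]
By Minkowski's inequality and then H\"older's inequality,
\[
 n^{-3r/2}\sum_{i\le n}\E(\kappa_i|D_i[f']|^3)
 \le C\Bigl\{\sum_{t\le n}(t/n)^{1/6}e_t^{1/3}\Bigr\}^3
 \le C\sum_{t\le n}(t/n)^{1/4}e_t .
\]
Combine this with \eqref{eq:large} and the inequality $\varphi(x+y)\le8x^3+8y$.
\end{proof}

\subsection{Variance clock}

The next proof isolates the top-order term by symmetrization and then applies the Paley--Zygmund inequality, much as in \citet{Gine1994}. We use that inequality in the form $\Pp(Y\ge\E Y/2)\ge(\E Y)^2/(4\E Y^2)$ for $Y\ge0$. We also use Bonami's lemma: a polynomial $Z$ of degree at most $r$ in independent fair signs satisfies $\E|Z|^4\le9^r(\E|Z|^2)^2$ \citep[Chapter~9]{ODonnell2014}. The Hilbert-valued case follows coordinatewise from Minkowski's inequality.

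\begin{lemma}\label{lem:clock}
If $\Delta_m\le c_0$, there is a deterministic $v_0>0$ such that $\Pp(V_m<v_0)\le C\Delta_m$ and the variables $n^r/(V_n\vee v_0)$, $n\ge1$, are tame. Consequently, under (A1), $n^r/V_n=O_P(1)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $(X_i')$ be an independent copy of the sample and put $\widetilde X_i=(X_i,X_i')$. Let $\widetilde f(\widetilde X_1,\ldots,\widetilde X_r)$ be the sum, over $S\subseteq[r]$, of $(-1)^{|S|}$ times the value of $f$ with the arguments in $S$ primed. The terms are orthogonal, so $\E|\widetilde f|^2=2^r$.

By \eqref{eq:jensen}, $\E\psi(|\widetilde f|^2)\le C_1\Delta_m$, and we may assume $C_1c_0\le1$. Put $l_0=\lceil m(C_1\Delta_m)^4\rceil$. Then $l_0\le m$, and $l_0\le Cm\Delta_m^4$ by \eqref{eq:small}. Since $x\one\{x>l_0\}\le(m/l_0)^{1/4}\psi(x)$,
\[
 \mu_l:=\E\bigl[|\widetilde f|^2\one\{|\widetilde f|^2\le l\}\bigr]\ge2^r-1\ge1\qquad\text{for }l\ge l_0 .
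\]

Take consecutive blocks of indices $B_1,\ldots,B_r$, each of length $l\ge l_0$, and let $\mathbf D=(D_i)_{i\in B_r}\in\Hh^l$. For $S\subseteq[r]$, obtain $\mathbf D^S$ by priming all observations in the blocks $B_j$, $j\in S$. In $\mathbf Z=\sum_S(-1)^{|S|}\mathbf D^S$, every term that misses a block cancels. Hence
\[
 Z_i=\sum_{i_1\in B_1,\ldots,i_{r-1}\in B_{r-1}}\widetilde f(\widetilde X_{i_1},\ldots,\widetilde X_{i_{r-1}},\widetilde X_i),\qquad i\in B_r,
\]
and $\mathbf Z$ is independent of the observations outside the blocks.

Let $Q$ be the sum of $|\widetilde f|^2$ over $B_1\times\cdots\times B_r$, and let $Q'\le Q$ retain only the terms that are at most $l$. At most $rl^{2r-1}$ ordered pairs of tuples share an index, so
\[
 \E Q'=l^r\mu_l,\qquad \E Q'^2\le l^{2r}\mu_l^2+rl^{2r}\mu_l\le(1+r)(\E Q')^2 .
\]
Thus $\Pp(Q\ge l^r/2)\ge c$. Now exchange $X_i$ and $X_i'$ according to independent fair signs. This preserves the law of $\mathbf Z$. Given the pairs, it turns $\mathbf Z$ into a polynomial of degree $r$ in the signs with second moment $Q$. Bonami's lemma and the Paley--Zygmund inequality give $\Pp(|\mathbf Z|^2\ge l^r/4)\ge c$.

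Given the observations outside the blocks, the vectors $\mathbf D^S$ are identically distributed, and $|\mathbf Z|\le2^r\max_S|\mathbf D^S|$. Hence, for some $p_*=p_*(q)\in(0,1)$,
\[
 \Pp\bigl(|\mathbf D|^2\ge4^{-r-1}l^r\bigm|X_j,\ j\notin B_1\cup\cdots\cup B_r\bigr)\ge p_* .
\]
The set $\{1,\ldots,n\}$ contains at least $n/(rl)-1-|I|$ disjoint runs of length $rl$ that avoid $I$. Conditioning successively on these runs gives
\begin{equation}\label{eq:lowertail}
 \Pp(V_n<4^{-r-1}l^r\mid X_I)\le(1-p_*)^{n/(rl)-1-|I|},\qquad l\ge l_0 .
\end{equation}
Take $v_0=4^{-r-1}l_0^r$. Then $\Pp(V_m<v_0)\le C\exp(-c\Delta_m^{-4})\le C\Delta_m$. For $v>v_0$, apply \eqref{eq:lowertail} with the least $l$ satisfying $4^{-r-1}l^r\ge v$, which is at most $Cv^{1/r}$. For all $y>0$ we obtain
\[
 \Pp\{n^r/(V_n\vee v_0)>y\mid X_I\}\le(1-p_*)^{-1-|I|}\exp(-cy^{1/r}),
\]
which proves tameness. The last assertion follows by fixing one $m$ with $\Delta_m\le c_0$.
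\end{proof}

To compare $M_n$ and $V_n$ with their observable versions, put $\hD_i=b_i(U_i-U_{i-1})$ for $i>q$ and $\hD_i=0$ for $i\le q$. Define
\[
 R_n=b_n(U_n-\theta)-M_n,\qquad \mathcal E_n=\sum_{i\le n}|\hD_i-D_i|^2 .
\]

\begin{lemma}\label{lem:rem}
For $n\ge q$, $\ \E\bigl(\mathcal E_n+\max_{q\le i\le n}|R_i|^2\bigr)\le C\sigma^2n^{r-1}\log(en)$.
\end{lemma}

\begin{proof}
We have $R_i=b_i\sum_{j>r}\binom qjU_i(h_j)$, and $\binom ijU_i(h_j)$ is a martingale with second moment at most $\sigma^2\binom ij$. By Doob's inequality, the maximum of $|R_i|^2$ over $i\in(t/2,t]$ has expectation at most $C\sigma^2t^{r-1}$. Summing over dyadic $t\le2n$ bounds the second term. For $i>q$,
\[
 \hD_i-D_i=-\frac r{i-r}M_{i-1}+b_i\sum_{j>r}\binom qj\{U_i(h_j)-U_{i-1}(h_j)\}.
\]
Orthogonality gives
\begin{equation}\label{eq:incr}
 \E|U_i(h_j)-U_{i-1}(h_j)|^2=\left\{\tbinom{i-1}j^{-1}-\tbinom ij^{-1}\right\}\E|h_j|^2\le C\sigma^2i^{-j-1}.
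\end{equation}
Since $\sigma^2\ge c$, it follows that $\E|\hD_i-D_i|^2\le C\sigma^2i^{r-2}$. This bound also holds for $i\le q$, and summing it completes the proof.
\end{proof}

\subsection{The mixture function}

For $v>0$, $x\in\Hh$ and $z\ge v$, put
\[
 L(x,z)=\Psi(|x|/\sqrt v,\ z/v-1),\qquad \ell(x,z)=|x|/z+z^{-1/2}.
\]

\begin{lemma}\label{lem:mix}
With $L$, $\ell$ and all derivatives evaluated at $(x,z)$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $|\nabla_x\log L|\le C\ell$ and $|\partial_z\log L|\le C\ell^2$.
\item $L(x+y,z+|y|^2)-L-\langle\nabla_xL,y\rangle\le CL\,\varphi(\ell|y|)$ for all $y\in\Hh$.
\item If $\Hh=\R$, then (b) holds with the absolute value of the left side, and $L(x+y,z+y^2)\le L\{1+C\min(1,\ell|y|)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling take $v=1$, so that $L=\int\cosh|\lambda x|\,e^{-\lambda^2(z-1)/2}\pi(d\lambda)$. Let $\E_*$ denote expectation under the probability measure proportional to this integrand. By completing the square, $|\lambda|$ has the same law under $\E_*$ as under a mixture of distributions $N(|x|/z',1/z')$ with $z'=a+z-1\ge z$. Hence
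\begin{equation}\label{eq:post}
 \E_*|\lambda|^3\le C\ell^3,\qquad\text{and so}\qquad\E_*\varphi(|\lambda y|)\le C\varphi(\ell|y|).
\end{equation}
The function $G(x)=\cosh|x|$ is smooth, with $|\nabla G|\le G$ and $\nabla^2G\preceq G\cdot\mathrm{Id}$. Its use for Hilbert-valued martingales follows \citet{Pinelis1994}. Differentiating under the integral gives (a).

For (b), it suffices by \eqref{eq:post} to prove the following inequality and apply it at $(\lambda x,\lambda y)$:
\[
 G(x+y)e^{-|y|^2/2}\le G(x)+\langle\nabla G(x),y\rangle+CG(x)\varphi(|y|).
\]
Note that $G(x+y)\le e^{|y|}G(x)$. If $|y|>1$, the left side is therefore at most $e^{1/2}G(x)$, which is enough. If $|y|\le1$, multiply the Taylor bound
\[
 G(x+y)\le G(x)+\langle\nabla G(x),y\rangle+\tfrac12|y|^2e^{|y|}G(x)
\]
by $e^{-|y|^2/2}$. The quadratic terms cancel, leaving an error of at most $CG(x)|y|^3$.

For (c), use the first integral in \eqref{eq:Psi}, the bounds \eqref{eq:post}, and the inequalities
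\[
 |e^{s-s^2/2}-1-s|\le C\varphi(|s|),\qquad e^{s-s^2/2}\le1+C\min(1,|s|),
\]
with $s=\lambda y$.
\end{proof}

\subsection{Time-uniform coverage}

\begin{proof}[Proof of Theorem~\ref{thm:coverage} and of the coverage bound in Theorem~\ref{thm:hilbert}]
We may assume $\Delta_m\le c_0$, since otherwise the claims are trivial for large $K_q$. By \eqref{eq:small}, decreasing $c_0$ makes $m$ larger than any given constant. Take $v=\hV_m$ in the definition of $L$. For $i\ge m$, put $x_i=M_i-M_m$, $z_i=\hV_m+V_i-V_m$, and
\[
 L_i=L(x_i,z_i),\qquad \ell_i=\ell(x_i,z_i),\qquad \widehat L_i=L(x_i+R_i-R_m,\hV_i).
\]
Then $L_m=1$. For $i>m$ we have $(b_i-b_m)(U_{m,i}-\theta)=x_i+R_i-R_m$, so $\theta\notin C^{\rm SN}_{m,i}(\alpha)$ exactly when $\widehat L_i>1/\alpha$. Let $n(i)\in\Dy$ be defined by $n(i)/2\le i<n(i)$.

\emph{Step 1: replacing $\widehat L_i$ by $L_i$.} Let $\gamma=1/60$. Let $\Omega_0$ be the event that, for all $i\ge m$ and with $n=n(i)$,
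\begin{gather*}
 |M''_{i,n}|\le n^{r/2},\qquad|M'_{i,n}|\le n^{r/2+\gamma},\qquad V_i\ge v_0\vee n^{r-2\gamma},\\
 \mathcal E_n+\max_{q\le j\le n}|R_j|^2\le n^{r-2/3}.
\end{gather*}
A tame variable exceeds $n^\gamma$ with probability at most $Cn^{-2}$. Lemmas~\ref{lem:trunc}--\ref{lem:rem} and \eqref{eq:small} therefore give
\[
 \Pp(\Omega_0^c)\le\Pp(V_m<v_0)+C\sum_{n\in\Dy,\,n>m}\{\delta_n+n^{-1}+\sigma^2n^{-1/3}\log(en)\}\le C\Delta_m .
\]
On $\Omega_0$,
\[
 \sum_{j\le i}\bigl||\hD_j|^2-|D_j|^2\bigr|\le2(V_i\mathcal E_i)^{1/2}+\mathcal E_i\le3n^{\gamma-1/3}V_i\le V_i/2 .
\]
Thus $z_i$ and $\hV_i$ are at least $V_i/2$ and differ by at most $3n^{\gamma-1/3}V_i$. On the segment joining the arguments of $L_i$ and $\widehat L_i$, the first coordinate has norm at most $Cn^{r/2+\gamma}$, so $\ell\le Cn^{2\gamma}V_i^{-1/2}$ there. Lemma~\ref{lem:mix}(a) shows that, on $\Omega_0$ and for all $i\ge m$,
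\begin{equation}\label{eq:perturb}
 |\log\widehat L_i-\log L_i|\le C(n^{3\gamma-1/3}+n^{5\gamma-1/3})\le Cm^{-1/4}=:\eps_m .
\end{equation}

\emph{Step 2: the drift of $L_i$.} Fix $\beta\in(0,1)$ and let $\nu=\inf\{i\ge m:L_i\ge1/\beta\}$. Let $\zeta$ be the first $i\ge m$ at which $|M''_{i,n(i)}|>n(i)^{r/2}$ or $z_i<(V_i\vee v_0)/2$. Both are stopping times, and $\zeta=\infty$ on $\Omega_0$. Put $T=\nu\wedge\zeta$. For $m\le i<\zeta$ and $n=n(i)$,
\[
 n^{r/2}\ell_i\le\kappa_i:=\left(3+\frac{|M'_{i,n}|}{n^{r/2}}+\frac{|M'_{m,n(m)}|}{n(m)^{r/2}}\right)\left(1+\frac{2n^r}{V_i\vee v_0}\right).
\]
The variables $\kappa_i^3$ are tame by Lemmas~\ref{lem:trunc}(a) and~\ref{lem:clock}. Since $\varphi(ax)\le a^3\varphi(x)$ for $a\ge1$, applying Lemma~\ref{lem:trunc}(b) on each dyadic block gives
\begin{equation}\label{eq:lindeberg}
 \E\sum_{m\le i<T}\varphi(\ell_i|D_{i+1}|)\le C\sum_{n\in\Dy,\,n>m}\delta_n\le C\Delta_m .
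\end{equation}
On $\{i<T\}$ we have $L_i<1/\beta$, and the $\mathcal F_i$-measurable gradient $\nabla_xL(x_i,z_i)$ has norm at most $C\kappa_i/\beta$. Its inner product with $D_{i+1}$ therefore has mean zero on this event. By Lemma~\ref{lem:mix}(b,c) and \eqref{eq:lindeberg}, for every integer $N\ge m$,
\begin{equation}\label{eq:drift}
 \E(\beta L_{N\wedge T})\le\beta+C\Delta_m,\qquad\text{and}\qquad
 \E(\beta L_{N\wedge T})\ge\beta-C\Delta_m\quad\text{if }\Hh=\R .
\end{equation}

\emph{Step 3: the upper bound.} Markov's inequality gives $\Pp(\nu\le N\wedge\zeta)\le\beta+C\Delta_m$. Letting $N\to\infty$ and adding $\Pp(\zeta<\infty)$ yields $\Pp(\nu<\infty)\le\beta+C\Delta_m$. Take $\beta=\alpha e^{\eps_m}$. By \eqref{eq:perturb}, a failure of coverage on $\Omega_0$ implies $\nu<\infty$. The error probability is thus at most $\alpha e^{\eps_m}+C\Delta_m\le\alpha+C\Delta_m$. If $\alpha e^{\eps_m}\ge1$, this bound is trivial.

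\emph{Step 4: the lower bound for $\Hh=\R$.} Lemma~\ref{lem:mix}(c) controls the overshoot at time $T$, giving
\[
 \beta L_{N\wedge T}\le\one\{T<\infty\}+C\sup_{m\le i<T}\min(1,\ell_i|D_{i+1}|)+\min(1,L_N),
\]
where an empty supremum is zero. Since $\min(1,x)^3\le\varphi(x)$, the middle term has expectation at most $C\Delta_m^{1/3}$ by \eqref{eq:lindeberg}. For the last term, \eqref{eq:Psi} gives
\[
 L_N\le\exp\{x_N^2/(2z_N)\}\,\Psi(0,z_N/\hV_m-1).
\]
By Lemma~\ref{lem:clock}, $x_N^2/z_N=O_P(1)$ and $z_N\to\infty$ in probability. As $\Psi(0,t)\to0$ when $t\to\infty$, we get $L_N\to0$ in probability. Letting $N\to\infty$ in \eqref{eq:drift} yields $\Pp(\nu<\infty)\ge\beta-C\Delta_m^{1/3}$. Take $\beta=\alpha e^{-2\eps_m}$. By \eqref{eq:perturb}, coverage fails on $\Omega_0\cap\{\nu<\infty\}$, and this event has probability at least $\alpha-C\Delta_m^{1/3}$.
\end{proof}

\subsection{One-sided sequential testing}

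\begin{proof}[Proof of Corollary~\ref{cor:test}]
Replace $L(x,z)$ by $\Psi^+(x/\sqrt v,z/v-1)$. The tilted measure in Lemma~\ref{lem:mix} becomes a mixture of laws $N(x/z',1/z')$ conditioned to be positive. Replacing $x$ by $|x|$ increases each of these stochastically, and the resulting density is at most twice that of $N(|x|/z',1/z')$. Hence \eqref{eq:post} holds, and so do parts (a) and (c) of that lemma. Also $\Psi^+(0,0)=1$ and $\Psi^+\le2\Psi$. Steps 1--4 now apply as written.

Under the alternative, $U_{m,n}\to\theta>\theta_0$ in probability, and $\hV_n=O_P(n^{2r-1})$ by \eqref{eq:incr}. Choose $a$ with $F([1,a])>0$. For $s\ge0$,
\[
 \Psi^+(s,t)\ge\Psi(s,t)\ge F([1,a])\,(1+t)^{-1/2}\exp\{s^2/(2a+2t)\}.
\]
In the test statistic, $s/n^r$ has a positive limit in probability and $t=O_P(n^{2r-1})$. The statistic thus tends to infinity in probability, so the probability of rejection by time $n$ tends to one.
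\end{proof}

\section{Proofs of width results}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:width} and of the width bounds in Theorem~\ref{thm:hilbert}]
We return to the original scale; the bound in Lemma~\ref{lem:rem} is homogeneous and so remains valid. Keeping one atom of $F$ in \eqref{eq:Psi} gives, for every $j\ge0$,
\[
 u_\alpha(t)^2\le(e^j+t)\bigl[\log(1+te^{-j})+2\log\{1/(\alpha p_j)\}\bigr].
\]
For large $t$ choose $j=\lfloor\log(t/\log\log t)\rfloor$. Since $p_j\sim1/(j\log^2j)$, the right side is $\{2+o(1)\}t\log\log t$. For bounded $t$ use $j=0$. Thus, for each $\eps>0$, there is $K=K(\eps,\alpha)$ such that
\begin{equation}\label{eq:width}
 (b_n-b_m)^2w_{m,n}^2\le\hV_n\,\Lambda(\hV_n/\hV_m),\qquad\Lambda(t)=(2+\eps)\log\log(e+t)+K .
\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:triangle}
 |\hV_n^{1/2}-V_n^{1/2}|\le\rho^{1/2}+\mathcal E_n^{1/2}.
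\end{equation}

(a) By \eqref{eq:triangle} and Lemma~\ref{lem:rem}, $(\E\hV_n)^{1/2}\le\{\tau+o(1)\}b_n^{1/2}$, uniformly for bounded $\sigma$. The function $\Lambda$ is concave and increasing, and $\hV_m\ge\rho$. The Cauchy--Schwarz and Jensen inequalities give
\[
 (b_n-b_m)\,\E w_{m,n}\le\bigl\{\E\hV_n\cdot\Lambda(\E\hV_n/\rho)\bigr\}^{1/2}.
\]
Let $n\to\infty$ and then $\eps\downarrow0$.

(b) Lemmas~\ref{lem:clock} and~\ref{lem:rem} and \eqref{eq:triangle} give $\hV_n=O_P(n^r)$ and $m^r/\hV_m=O_P(1)$. Substitute these in \eqref{eq:width}, and use $b_n-b_m\ge b_n/2$.

(c) For $r=2$ we have $v_i:=\E(D_i^2\mid\mathcal F_{i-1})=\|\sum_{j<i}f(X_j,\cdot)\|_{L^2(P)}^2$. The summands are i.i.d., centered and square integrable in a separable Hilbert space, with covariance operator $\mathcal K^2$. For partial sums $S_n$ of such variables, $\limsup_n\|S_n\|^2/(2n\log\log n)$ equals the norm of the covariance operator almost surely \citep[Chapter~8]{Ledoux1991}. Hence
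\[
 \sum_{i\le n}v_i\le\{\|\mathcal K\|_{\op}^2+o(1)\}\,n^2\log\log n\qquad\text{a.s.}
\]
Lemma~\ref{lem:trunc}(b) with $\kappa_i=1$ gives $\sum_i\E\varphi(|D_i|/i)<\infty$. Therefore $|D_i|\le i$ eventually, almost surely, and $\sum_ii^{-4}\E[D_i^4\one\{|D_i|\le i\}]<\infty$. Apply the martingale convergence theorem and Kronecker's lemma to the conditionally centered versions of $D_i^2\one\{|D_i|\le i\}$. This gives $V_n\le\sum_{i\le n}v_i+o(n^2)$ almost surely. Also $\mathcal E_n=o(n^2)$ almost surely, by Lemma~\ref{lem:rem}, the Borel--Cantelli lemma along $\Dy$, and monotonicity. The claim follows from \eqref{eq:width}, \eqref{eq:triangle} and $b_n\sim n^2/2$.
\end{proof}

\subsection{The minimax constant}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
\emph{Upper bound.} On $\mathcal P$ we have $\sigma=\tau\le1$ and $\xi\le2\sqrt2$. Given $\eps\in(0,\alpha)$, choose $m$ with $K_2\Delta_m\le\eps/2$ throughout $\mathcal P$. Use $[-1,1]$ up to time $m$, and $C^{\rm SN}_{m,n}(\eps/2)$ with the LIL boundary afterwards. With probability $\alpha-\eps$, independently of the data, replace the whole sequence by $\{0\}$. Theorem~\ref{thm:coverage} shows that the result is valid. By Theorem~\ref{thm:width}(a), its constant is at most $2(1-\alpha+\eps)$.

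\emph{Lower bound.} Let $\mathcal I$ be valid, and write $|\mathcal I_n|$ for the length of $\mathcal I_n$. Fix $\eps\in(0,1/4]$. For a large integer $J$ and $J\le j\le2J$, put
\[
 n_j=J^j,\qquad d_j=(1-\eps)\sqrt{2\log J/b_{n_j}},\qquad N=n_{2J},\qquad\eta=N^{-2}.
\]
Below, $o(1)$ refers to $J\to\infty$ and is uniform in $j$, $\vartheta$ and $\vartheta'$.

\emph{Step 1: reduction to coin tosses.} Let $\mathsf G=(\mathbb Z/2\mathbb Z)^d$ have $k=2^d$ elements. Given $|\vartheta|\le1/2$, set $\omega_0=1$, and let $\omega_g$, $g\in\mathsf G\setminus\{0\}$, be independent signs with mean $\vartheta$. Let $\Gamma$ be the $\mathsf G\times\mathsf G$ matrix with unit diagonal and off-diagonal entries $\Gamma_{ab}=\omega_{a+b}/k$. It is positive definite by diagonal dominance. Let $x_a\in\R^k\subset\ell^2$, $a\in\mathsf G$, be the columns of $O\Gamma^{1/2}$, where $O$ is an independent Haar orthogonal matrix. Let $P$ be uniform on these $k$ points.

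We have $h(x_a,x_b)=\omega_{a+b}$, so every row of the kernel has the same mean $\theta(P)=k^{-1}\sum_g\omega_g$. Thus $h_1=0$ and $\tau^2=1-\theta(P)^2$. By Chebyshev's inequality we can choose $k\ge N^4/\eta$, independently of $\vartheta$, so that $|\theta(P)-\vartheta|\le\eta$ with probability at least $1-\eta$. On that event $P\in\mathcal P$.

A sample from $P$ is $X_i=x_{A_i}$, with independent uniform labels $A_i$. With probability at least $1-N^4/k\ge1-\eta$, the sums $A_i+A_l$, $i<l\le N$, are nonzero and distinct. Let $Q_\vartheta$ be the law of $(X_1,\ldots,X_N)$ given this event, averaged over $\omega$ and $O$. Under $Q_\vartheta$, the values $H_{il}=h(X_i,X_l)$, $i<l$, are independent signs with mean $\vartheta$.

The signs $(H_{il})_{i<l\le n}$ determine the Gram matrix of $X_1,\ldots,X_n$, and two tuples with the same Gram matrix differ by an orthogonal map. By Haar invariance, the conditional law of $(X_1,\ldots,X_n)$ given these signs does not depend on $\vartheta$. The likelihood ratios of the family $(Q_\vartheta)$ at time $n$ are therefore those of $b_n$ independent signs. Independent randomization does not change them.

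Let $\mathcal I_n'$ be $\mathcal I_n$ enlarged by $\eta$ on each side. Accounting for the two exceptional events gives
\begin{gather}
 Q_\vartheta\{\exists n\le N:\vartheta\notin\mathcal I'_n\}\le\alpha+2\eta,\label{eq:Qcov}\\
 \E_{Q_\vartheta}\min(1,|\mathcal I'_n|)\le\sup_{P\in\mathcal P}\E_P|\mathcal I_n|+4\eta,\qquad n\le N.\label{eq:Qlen}
\end{gather}

\emph{Step 2: change of measure.} For $|\vartheta'|\le\eps$, let $T(\vartheta')$ be the first $n$ with $\vartheta'\notin\mathcal I'_n$. Put
\[
 a_j(\vartheta')=Q_{\vartheta'}\{n_{j-1}<T(\vartheta')\le n_j\},\qquad J<j\le2J.
\]
These numbers sum to at most one. We can therefore fix $j$ with $\int_{-\eps}^{\eps}a_j(\vartheta')\,d\vartheta'\le2\eps/J$.

Let $|\vartheta-\vartheta'|\le d_j$, with $J$ so large that $d_j\le\eps$. For one sign, the log-likelihood ratio of $\vartheta$ to $\vartheta'$ is bounded in absolute value by $Cd_j$. Its mean under $\vartheta$ is the Kullback--Leibler divergence, whose second derivative in $\vartheta$ is $1/(1-\vartheta^2)\le1/(1-\eps)$. This mean is thus at most $d_j^2/\{2(1-\eps)\}$.

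At time $n_{j-1}$ the total divergence is $O(J^{-2}\log J)$. Pinsker's inequality and \eqref{eq:Qcov} give $Q_\vartheta\{T(\vartheta')\le n_{j-1}\}\le\alpha+o(1)$. At time $n_j$, the log-likelihood ratio has mean at most $(1-\eps)\log J$ and variance $O(\log J)$ under $Q_\vartheta$. So the likelihood ratio exceeds $J^{1-\eps/2}$ with probability $o(1)$, and
\[
 Q_\vartheta\{n_{j-1}<T(\vartheta')\le n_j\}\le J^{1-\eps/2}a_j(\vartheta')+o(1).
\]
Together these bounds give
\[
 Q_\vartheta\{\vartheta'\in\mathcal I'_{n_j}\}\ge1-\alpha-J^{1-\eps/2}a_j(\vartheta')-o(1).
\]

\emph{Step 3: from false coverage to length.} As in \citet{Pratt1961}, we integrate this inequality, over $|\vartheta'|\le\eps$ and $|\vartheta-\vartheta'|\le d_j$. Fubini's theorem yields
\[
 2(\eps+d_j)\sup_{|\vartheta|\le1/2}\E_{Q_\vartheta}\min(1,|\mathcal I'_{n_j}|)\ge4\eps d_j\{1-\alpha-J^{-\eps/2}-o(1)\}.
\]
Since $\eta=o(d_j)$, \eqref{eq:Qlen} gives $\sup_{P\in\mathcal P}\E_P\operatorname{rad}(\mathcal I_{n_j})\ge\{1-\alpha-o(1)\}d_j$. Finally, $\log\log n_j\sim\log J$, so $d_j\sim2(1-\eps)\sqrt{\log\log n_j}/n_j$. Let $J\to\infty$ and then $\eps\downarrow0$.
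\end{proof}

\end{document}
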